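\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ep}{{\rm e}}
\newcommand{\Thaw}{T_{\rm H}}
\newcommand{\Teff}{T_{\rm eff}}
\allowdisplaybreaks

\begin{document}

\title{The largest Hawking temperature of a monotone sonic horizon
in a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider all the stationary black hole flows of a one dimensional
Bose-Einstein condensate in which the interaction is uniform and the
density decreases along the flow. Within Bogoliubov theory, and without
any gradient expansion, we determine the exact supremum of the
low-frequency Hawking temperature and of the low-frequency flux for every
pair of asymptotic Mach numbers. The abrupt density step is never optimal:
the supremum is approached by explicit staircase profiles. We deduce that
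$k_{\rm B}\Thaw<C\,mc_u^2$, where $c_u$ is the upstream speed of sound, and
we obtain the best constant, $C\simeq0.5042$. We also show that the sum
rule for the density correlations, previously verified far from the
horizon for three flows at zero temperature, holds at every point of a
general flow, and we extend it to finite temperature.
\end{abstract}

\maketitle

\section{Introduction}

Unruh's observation that a transonic flow should emit the analog of
Hawking radiation \cite{Unruh} has found a particularly clean setting in
Bose-Einstein condensates (BECs) \cite{Garay}. The radiation leaves a non
local imprint on the density correlations \cite{correlations}, which has
now been measured \cite{Steinhauer}. The signal is weak because the
Hawking temperature $\Thaw$ is low, and it is natural to ask how much
$\Thaw$ can be raised by shaping the flow. The surface gravity formula
cannot answer this question. It grows without limit as the flow steepens,
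and it fails when the profile varies over a healing length. One has to use
the full Bogoliubov theory \cite{Rec09,Mac09}.

In this framework Larr\'e, Recati, Carusotto and Pavloff \cite{Lar12}
solved three configurations, known as the flat profile, the delta peak and
the waterfall. The last two have a uniform interaction and a decreasing
density. These authors defined $\Thaw$ and a grayness factor $\Gamma$ from
the low-frequency spectrum, and found $k_{\rm B}\Thaw\sim0.1\,mc_u^2$ in
typical cases, with at most $mc_u^2/4$ for the waterfall. They also
checked, for each of the three flows, a zero temperature sum rule which
ties the non local correlations to the local ones far from the horizon.
Finazzi and Parentani \cite{Fin12} treated a simultaneous step in the flow
and sound velocities. They found numerically that the temperature of a
hyperbolic tangent profile saturates at the step value (see also
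\cite{Rob12}). Coutant and Weinfurtner \cite{Cou18} then expressed the
leading low-frequency $S$-matrix of an arbitrary flow through one static
mode. This extended to dispersive waves the hydrodynamic results of
Ref.~\cite{And15}.

These works give the temperature of a prescribed flow. Less is known
about its maximum. W\"uster and Savage \cite{Wus07} estimated practical
limits from three-body losses and from the requirement that hydrodynamics
apply. For a uniform flow velocity, Balbinot and Fabbri \cite{Bal25}
describe the step as the hottest monotone profile. To our knowledge no
sharp bound is available in the experimentally relevant case, where the
interaction is uniform and the density varies.

In the present work we solve this extremal problem exactly. The answer is
Eq.~(\ref{main}), and it leads to the optimal universal bound
(\ref{universal}). The main tool is an identity for the static mode,
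Eq.~(\ref{id2}), which turns the optimization over profiles into a
problem with convex constraints. Our second result is the sum rule
(\ref{sumrule}), valid at every point and for thermally occupied ingoing
modes.

Section \ref{flows} specifies the flows. In Sec.~\ref{scatt} we derive the
formulae for $\Thaw$ and $\Gamma$ from which we start. The leading
scattering amplitudes obtained there are those of Ref.~\cite{Cou18}; we
give a short derivation because we also need control of the next order in
frequency. The extremal problem is solved in Sec.~\ref{hottest} and the
correlations are treated in Sec.~\ref{correl}. Section \ref{conclu}
discusses the scope of the results, and four appendices contain the
technical steps.

\section{Black hole configurations}\label{flows}

We set $\hbar=m=k_{\rm B}=1$. A stationary solution of the
Gross-Pitaevskii equation with potential $U(x)$ and coupling $g(x)>0$ has
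a density $n(x)$, a constant current $J>0$ and a velocity $v=J/n$, with
\begin{equation}\label{gp}
U=\mu-gn-\frac{J^2}{2n^2}+\frac{(\sqrt n)''}{2\sqrt n}.
\end{equation}
We write $c^2=gn$. We assume that $n$, $1/n$ and $g$ are bounded, and that
$n$ and $g$ converge exponentially when $x\to-\infty$ (upstream, index
$u$) and $x\to+\infty$ (downstream, index $d$). The Mach numbers
$M_\alpha=v_\alpha/c_\alpha$ satisfy $M_u<1<M_d$. We shall use
\begin{equation}\label{defs}
\kappa=2n_u\sqrt{c_u^2-v_u^2},\qquad k=2\sqrt{v_d^2-c_d^2},\qquad
K=n_dk,\qquad Z_\alpha=\frac{c_\alpha}{n_\alpha}.
\end{equation}

We call a flow {\it monotone} if $g$ is constant and $n(x)$ is non
increasing. The waterfall and the delta peak are monotone. By
Eq.~(\ref{gp}), every smooth monotone profile is realized by a suitable
potential. It is convenient to allow jumps of $n$ as limits of smooth
profiles. This changes none of the suprema below (Appendix \ref{AppB}).

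\section{Low-frequency fluctuations}\label{scatt}

\subsection{Bogoliubov equations and asymptotic modes}

Consider a perturbation proportional to $\ep^{-\ii\omega t}$, with
relative density $\eta=\delta n/n$ and phase $\theta$. We introduce the
perturbation of the current $j=n(v\eta+\theta')$, that of the local
chemical potential $\mu_1=\ii\omega\theta$, and $p=n\eta'/4$. The
linearized Gross-Pitaevskii equation reads
\begin{equation}\label{bdg}
\mu_1'=\ii\omega\Big(\frac jn-v\eta\Big),\qquad j'=\ii\omega n\eta,\qquad
\eta'=\frac{4p}{n},\qquad p'=n(c^2-v^2)\eta-n\mu_1+vj.
\end{equation}
The vector $Y=(\mu_1,j,\eta,p)$ is continuous, also across a step or a
delta peak. For real $\omega$ the energy current
\begin{equation}\label{flux}
F=2\,{\rm Re}(\mu_1j^*)+2\omega\,{\rm Im}(\eta^*p)
\end{equation}
does not depend on $x$. The normalization of the modes in
Ref.~\cite{Lar12} corresponds to $|F|=\omega$.

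In a uniform region a wave $\ep^{\ii qx}$ obeys
$(\omega-vq)^2=c^2q^2+q^4/4$. At small $\omega$ there are two long waves on
each side. To leading order they satisfy
\begin{equation}\label{long}
q=\frac{\omega}{v_\alpha\pm c_\alpha},\qquad \mu_1=\pm Z_\alpha j,\qquad
F=\pm2Z_\alpha|j|^2.
\end{equation}
Upstream, one of them is ingoing (upper sign) and the other is outgoing.
We denote their amplitudes in $j$ by $a_u$ and $b_u$. Downstream both are
outgoing. There is also an evanescent wave upstream, and there are two
ingoing short waves downstream, for which
\begin{equation}\label{short}
\eta=a_\pm\ep^{\ii qx},\qquad q=\pm k+O(\omega),\qquad
F=\pm\tfrac12\omega K|a_\pm|^2\,[1+O(\omega)].
\end{equation}
The upper sign is the negative norm channel $d2|{\rm in}$ of
Ref.~\cite{Lar12} and the lower one is $d1|{\rm in}$. In the scattering
modes $U$, $D1$ and $D2$ the only ingoing amplitude is, respectively,
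$a_u$, $a_-$ and $a_+$. Conservation of $F$ makes the $S$-matrix
pseudo-unitary, and in particular
\begin{equation}\label{unit}
|S_{u,u}|^2+|S_{u,d1}|^2-|S_{u,d2}|^2=1.
\end{equation}

The Hawking spectrum is $|S_{u,d2}|^2$. Following Ref.~\cite{Lar12} we
define $\Thaw$ and $\Gamma$ by matching it to
$\Gamma/(\ep^{\omega/\Thaw}-1)$ at low frequency:
\begin{equation}\label{defT}
|S_{u,d2}|^2=\Gamma\Big(\frac{\Thaw}{\omega}-\frac12\Big)+O(\omega).
\end{equation}
The other definition in common use \cite{Fin12} is the low-frequency flux
$\Teff=\lim_{\omega\to0}\omega|S_{u,d2}|^2=\Gamma\Thaw$. We treat both.

\subsection{The static limit}

Let $\chi$ be a real, non zero solution of
\begin{equation}\label{chi}
(n\chi')'=4n(c^2-v^2)\chi
\end{equation}
which decays upstream. Downstream it behaves as
${\rm Re}({\cal A}\ep^{\ii kx})$, with $A=|{\cal A}|>0$. We define
\begin{equation}\label{InIv}
I_n=\int n\chi\,\dd x,\qquad I_v=\int v\chi\,\dd x,
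\end{equation}
where the oscillation at the upper limit $x\to+\infty$ is averaged out.

At $\omega=0$, Eqs.~(\ref{bdg}) show that $j=a_u+b_u$ and
$\mu_1=Z_u(a_u-b_u)$ are constant. They also give
$[\,n(\chi\eta'-\eta\chi')/4\,]'=-\chi(n\mu_1-vj)$. For a bounded solution
$\chi\eta'-\eta\chi'$ vanishes at $-\infty$, and its mean value at
$+\infty$ is $\ii k({\cal A}^*a_+-{\cal A}a_-)$. Integration therefore
yields
\begin{equation}\label{green}
I_n\mu_1-I_vj=-\frac{\ii K}{4}({\cal A}^*a_+-{\cal A}a_-).
\end{equation}
We assume that
\begin{equation}\label{nondeg}
Z_uI_n+I_v\ne0.
\end{equation}
This excludes a purely outgoing solution at zero frequency. We shall see
that it holds for every monotone flow. Equation (\ref{green}) then gives
\begin{equation}\label{bu}
b_u=\frac{(Z_uI_n-I_v)\,a_u+\frac{\ii K}{4}({\cal A}^*a_+-{\cal A}a_-)}
{Z_uI_n+I_v}.
\end{equation}

\subsection{Hawking temperature and grayness factor}\label{secT}

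The bounded solutions form a three dimensional space, which has a basis
analytic in $\omega$ near $0$ (Appendix \ref{AppA}). At $\omega=0$ the
amplitudes $(a_u,a_+,a_-)$ are coordinates on this space. Indeed, if they
vanish then $b_u=0$ by (\ref{bu}), so that $\mu_1=j=0$ and
$\eta\propto\chi$; then $a_\pm=0$ forces $\eta=0$. It follows that the
solution with prescribed $(a_u,a_+,a_-)$ is analytic in $\omega$ near $0$.

In view of (\ref{long}) and (\ref{short}) we thus have
$|S_{u,d2}|^2=G(\omega)/\omega$, with $G$ real analytic. Complex
conjugation of (\ref{bdg}) changes the sign of $\omega$ and exchanges the
two short waves, hence $|S_{u,d1}|^2=G(-\omega)/\omega$. Equation
(\ref{unit}) now gives $-2G'(0)=1-|S_{u,u}(0)|^2$. The left-hand side is
the factor $\Gamma$ of (\ref{defT}), and $G(0)=\Teff$. Using (\ref{bu}) we
obtain, for $I_nI_v\neq0$,
\begin{equation}\label{TH}
\Teff=\frac{Z_uKA^2}{4(Z_uI_n+I_v)^2},\qquad
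\Gamma=\frac{4Z_uZ}{(Z_u+Z)^2},\qquad
\Thaw=\frac{KA^2}{16\,I_nI_v},\qquad Z\equiv\frac{I_v}{I_n}.
\end{equation}
This agrees with Eqs.~(48) of Ref.~\cite{Cou18}, where $JZ$ is denoted by
$v_{\rm eff}^2$. By (\ref{green}), a static perturbation which leaves the
downstream flow flat has $\mu_1=Zj$. Hence $Z=\dd\mu/\dd J$ is the
differential resistance of the horizon at fixed $U(x)$ and $g(x)$.

\subsection{Waterfall and delta peak configurations}

As a check, we take $g=n_u=1$, a flat density $n_d=\rho$ for $x>0$, and for
$x<0$ a portion of a dark soliton, $n'^2=4(1-n)^2(n-M_u^2)$. Translation
invariance gives $\chi=-n'/n$ for $x<0$. With
$s\equiv n\chi'|_{0}=4(1-\rho)(\rho-M_u^2)/\rho-2(1-\rho)^2$ one finds
\begin{equation}
I_n=1-\rho+\frac{s}{k^2},\qquad
I_v=M_u\Big(\frac{1-\rho}{\rho}+\frac{s}{K^2}\Big),\qquad
A^2=\frac{4(1-\rho)^2(\rho-M_u^2)}{\rho^2}+\frac{s^2}{K^2}.
\end{equation}
For the waterfall, $\rho=M_u^2$, and (\ref{TH}) reproduces the result
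$\Thaw/c_u^2=(1-M_u^4)^{3/2}/[2(2+M_u^2)(1+2M_u^2)]$ of Ref.~\cite{Lar12}.
For the delta peak, $M_u^2=2\rho^2/(1+\rho)$, and we get
\begin{equation}\label{delta}
\frac{\Thaw}{c_u^2}=\frac{[(1-\rho)(2+\rho)]^{3/2}(1+5\rho)}
{2\sqrt2\,(1+\rho)(1+2\rho)(5+\rho)},\qquad
\frac{Z}{Z_u}=\frac{2(1+2\rho)}{M_u(5+\rho)}.
\end{equation}
Reference \cite{Lar12} displays no formula in this case, but it quotes
$\Thaw\simeq0.128\,c_u^2$ and $\Gamma\simeq0.977$ at $M_u=1/2$. Both
values follow from (\ref{delta}).

\section{The hottest monotone horizon}\label{hottest}

We now fix $g$, $J$, $n_u$ and $n_d$, and let the monotone profile vary.

\subsection{An identity for the static mode}

We introduce a coordinate $y$ by $\dd y=\dd x/n$, and the functions
\begin{equation}
t(y)=4g\,[n_u^3-n^3(y)],\qquad w(y)=\int_{-\infty}^y\chi\,\dd y'.
\end{equation}
From here on $t$ always denotes this variable. Equation (\ref{chi})
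becomes
\begin{equation}\label{chiy}
\chi_{yy}=[\kappa^2-t(y)]\,\chi .
\end{equation}
The function $t(y)$ rises from $0$ to $t_d=\kappa^2+K^2$. The flow is
locally subsonic for $t<\kappa^2$, that is, for $n>n_s=(J^2/g)^{1/3}$. We
choose $\chi>0$ far upstream.

For $0<t<t_d$, let $y(t)$ be the first point at which the profile reaches
or jumps over the level $t$, and let $W(t)=w(y(t))$. A jump of the density
thus corresponds to an interval on which $W$ is constant. Exchanging the
order of integration gives
$\int_{-\infty}^yt\chi\,\dd y'=\int_0^{t(y)}[w(y)-W(t')]\dd t'$, so that
(\ref{chiy}) integrates to
\begin{equation}\label{id1}
\chi_y=\kappa^2w-\int_0^{t(y)}[w-W(t')]\,\dd t'.
\end{equation}
We multiply by $2\chi=2w_y$ and integrate once more in the same way. This
yields
\begin{equation}\label{id2}
\chi^2(y)=\kappa^2w^2(y)-\int_0^{t(y)}[w(y)-W(t')]^2\,\dd t'.
\end{equation}

Three properties of $W$ follow.

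(i) $W>0$. Indeed, (\ref{id2}) implies $|w_y|\le\kappa|w|$. Since $w$ is
positive far upstream, it cannot vanish at any finite $y$.

(ii) $W$ is non decreasing on $(0,\kappa^2)$. Indeed, by (\ref{chiy}),
$\chi$ remains positive and increasing as long as $t\le\kappa^2$.

(iii) For every $t$, the positivity of $\chi^2$ at $y(t)$ gives
\begin{equation}\label{cone}
\int_0^t[W(t')-W(t)]^2\,\dd t'\le\kappa^2W^2(t).
\end{equation}

We call a bounded function with these three properties {\it admissible}.

\subsection{The temperatures as functionals of $W$}

In the rest of this section, integrals without limits and the norm
$\|\cdot\|$ of $L^2$ refer to $t\in(0,t_d)$. Far downstream $w$ oscillates
with amplitude $A/K$ around a mean value $\bar w$, and
$\chi^2=A^2-K^2(w-\bar w)^2$. Comparing this polynomial in $w$ with
(\ref{id2}), we find
\begin{equation}\label{moments}
P\equiv\int W=K^2\bar w,\qquad
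{\cal N}\equiv P^2-K^2\int W^2=K^2A^2.
\end{equation}
Moreover $I_v=J\int\chi\,\dd y=J\bar w$. An integration by parts gives
\begin{equation}\label{h}
I_n=\int n^2\chi\,\dd y=n_d^2\,\bar w+\int hW,\qquad
h(t)\equiv-\frac{\dd(n^2)}{\dd t}=\frac{1}{6g\,n(t)},
\end{equation}
where $n(t)=[n_u^3-t/(4g)]^{1/3}$. The function $h$ is increasing and does
not depend on the profile. By (i), $I_n$ and $I_v$ are positive. Every
monotone flow therefore satisfies (\ref{nondeg}), and has
$0<\Thaw<\infty$ and $0<\Gamma\le1$.

Equations (\ref{TH}) now take the form $\Thaw={\cal T}_1[W]$ and
$\Teff={\cal T}_2[W]$, with
\begin{equation}\label{func}
{\cal T}_1=\frac{K}{16J}\,\frac{\cal N}{P\,{\cal D}_1},\qquad
{\cal T}_2=\frac{1}{4KZ_u}\,\frac{\cal N}{{\cal D}_2^{\,2}},\qquad
{\cal D}_r=\int(h+d_r)W,
\end{equation}
where $d_1=n_d^2/K^2$ and $d_2=d_1+J/(Z_uK^2)$. Both functionals are
invariant under a rescaling of $W$.

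\subsection{Solution of the extremal problem}\label{solution}

Let $h_0=(n_u^2-n_s^2)/\kappa^2$ be the mean of $h$ over $(0,\kappa^2)$.
Let $\bar h$ be equal to $h_0$ on this interval and to $h$ on
$(\kappa^2,t_d)$; it is non decreasing. For $a>h_0$ we define
\begin{equation}\label{Wa}
\varphi_a=\max(a-\bar h,0),\qquad \psi_a=\max(\bar h-a,0),\qquad
W_a=\varphi_a+\frac{\|\varphi_a\|}{\kappa},
\end{equation}
and
\begin{equation}
E_a=\int\varphi_a+\kappa\|\varphi_a\|,\qquad
\lambda_a=1-\frac{1}{E_a}\int\psi_a .
\end{equation}
Substitution in (\ref{moments}), with $t_d=\kappa^2+K^2$, gives
${\cal N}[W_a]=E_a^2$. For $r=1$ or $2$, let $a_r$ be a root of
\begin{equation}\label{root}
r\,\lambda_aE_a^2=2K^2\,{\cal D}_r[W_a].
\end{equation}
A root exists by continuity. When $a$ is close to $h_0$, $\lambda_a$ is
negative and the left-hand side is the smaller one. When $a\to\infty$, the
left-hand side grows as $a^2$ and the right-hand side as $a$.

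Our main result is that, for all $M_u<1<M_d$, the suprema over monotone
flows are
\begin{equation}\label{main}
\boxed{\;\sup\Thaw={\cal T}_1[W_{a_1}]=\max_{a>h_0}{\cal T}_1[W_a],\qquad
\sup\Teff={\cal T}_2[W_{a_2}]=\max_{a>h_0}{\cal T}_2[W_a].\;}
\end{equation}
Since $\dd t=-12g\,n^2\dd n$, all the integrals in (\ref{main}) reduce to
integrals of polynomials in $n$.

To prove the upper bound we set $a=a_r$. We take any admissible $W$ and
rescale it so that $P[W]=P[W_a]$. Let
\begin{equation}
\Delta=\int\varphi_a(W-W_a)=\int W_a(W-W_a).
\end{equation}
Since $\int W^2\ge\int W_a^2+2\Delta$, the numerator in (\ref{func}) obeys
\begin{equation}\label{num}
{\cal N}[W]\le E_a^2-2K^2\Delta .
\end{equation}

We turn to the denominator. If $\psi_a(t)>0$, then $\varphi_a$ vanishes
beyond $t$, because $\bar h$ is non decreasing. The Cauchy-Schwarz
inequality and properties (i) and (iii) then give
\begin{equation}\label{key}
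\int\varphi_aW=W(t)\int\varphi_a
+\int_0^t\varphi_a(t')[W(t')-W(t)]\,\dd t'\le E_a\,W(t).
\end{equation}
On $(0,\kappa^2)$ both $h$ and $W$ are non decreasing, so Chebyshev's
integral inequality gives $\int hW\ge\int\bar hW$. We write
$\bar h=a-\varphi_a+\psi_a$ and use (\ref{key}) to bound $\int\psi_aW$ from
below. The result is
\begin{equation}\label{lin}
\int hW\ge aP-\lambda_a\int\varphi_aW .
\end{equation}
For $W=W_a$ this is an equality. Indeed $W_a$ is constant on
$(0,\kappa^2)$, it equals $\|\varphi_a\|/\kappa$ wherever $\psi_a>0$, and
$\int\varphi_aW_a=E_a\|\varphi_a\|/\kappa$. By subtraction,
\begin{equation}\label{den}
{\cal D}_r[W]\ge{\cal D}_r[W_a]-\lambda_a\Delta .
\end{equation}
Let $R={\cal D}_r[W]/{\cal D}_r[W_a]>0$. Using (\ref{num}), (\ref{root})
and (\ref{den}) in this order, we get
\begin{equation}
\frac{{\cal N}[W]}{{\cal N}[W_a]}\le1-\frac{2K^2\Delta}{E_a^2}
=1-\frac{r\lambda_a\Delta}{{\cal D}_r[W_a]}\le1+r(R-1)\le R^{\,r}.
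\end{equation}
This is the inequality ${\cal T}_r[W]\le{\cal T}_r[W_{a_r}]$.

Conversely, for every $a>h_0$ we construct in Appendix \ref{AppB} monotone
flows whose temperatures tend to ${\cal T}_r[W_a]$. This completes the
proof of (\ref{main}).

\subsection{Steps and staircases}

A single step corresponds to a constant $W$, and its Hawking temperature is
\begin{equation}\label{step}
T_{\rm step}=\frac{K\kappa^2}{16J\,(n_u^2+n_d^2\kappa^2/K^2)} .
\end{equation}
It is never optimal. For large $a$, $W_a$ is proportional to
$1-\epsilon(\bar h-\langle\bar h\rangle)$, where $\epsilon>0$ is small and
$\langle\bar h\rangle$ is the mean over $(0,t_d)$. Compared with $W=1$,
this leaves $P$ unchanged, changes ${\cal N}$ by $O(\epsilon^2)$, and
lowers ${\cal D}_r$ by $\epsilon\|\bar h-\langle\bar h\rangle\|^2$. Both
suprema in (\ref{main}) are therefore strictly larger than their values
for the step.

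The gain is entirely due to the variation of the density, which enters
through $h$. It does not contradict the statement of Ref.~\cite{Bal25},
which concerns a uniform density, for which $h=0$.

The simplest member of the family (\ref{Wa}) is obtained for
$h_0<a\le h(\kappa^2)$. Then $W_a$ takes only two values, in the ratio
$2:1$, on the subsonic and supersonic intervals. It is approached by a
first drop of the density to just below $n_s$, followed by a plateau of
tuned length and by a second drop to $n_d$. Its temperature is
\begin{equation}\label{two}
T_{\rm two}=\frac{K\kappa^4}
{4J\,(2\kappa^2+K^2)(2n_u^2-n_s^2+2n_d^2\kappa^2/K^2)} .
\end{equation}

As an example, take the asymptotic data of the waterfall studied in
Ref.~\cite{Lar12}, $M_u=1/2$ and $M_d=4$. In units of $c_u^2$ the waterfall
has $\Thaw\simeq0.134$ and the step has $0.303$. The supremum is $0.314$,
equal to (\ref{two}) at this accuracy. Reshaping this horizon within the
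monotone class can thus raise $\Thaw$ by a factor of about $2.3$, and no
more.

\subsection{A universal bound}

In Appendix \ref{AppC} we maximize (\ref{main}) over the Mach numbers.
Restoring the units, we find that every monotone flow satisfies
\begin{equation}\label{universal}
\boxed{\;k_{\rm B}\Thaw\le C\,\sqrt{1-M_d^{-2}}\;mc_u^2,\qquad
C=\max_{0<z<1}\frac{2(1-z^3)^2}{(2-z^2)(2-z^3)}\simeq0.5042,\;}
\end{equation}
and that $C$ cannot be replaced by a smaller number. The maximum lies at
the root $z\simeq0.225$ of $z^6-6z^4-3z^3+18z-4=0$. It is approached by
two-step profiles with $M_u=z^{3/2}\simeq0.107$ and $M_d\to\infty$. For
comparison, the supremum of $k_{\rm B}\Thaw/(mc_u^2)$ is $1/4$ for
waterfalls and $1/2$ for single steps.

Monotonicity cannot be dropped. Suppose that the density first rises to a
plateau $n_1>n_u$ and then falls abruptly to $n_d$. Since $\chi$ grows
exponentially along the plateau, for a long plateau $\Thaw$ tends to
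(\ref{step}) evaluated with $n_1$ as the upstream density. For $n_d\to0$
this equals $(gn_1-J^2/n_1^2)/2$, which is arbitrarily large.

\section{Density correlations}\label{correl}

We return to the general flows of Sec.~\ref{flows}, monotone or not,
subject to (\ref{nondeg}). As in Refs.~\cite{Rec09,Lar12}, the
fluctuations are expanded over the scattering modes $L=U,D1,D2$. These are
uncorrelated and have occupation numbers $N_L(\omega)$. Let
$\delta n_L=n\eta_L$ be the density perturbation in the normalized mode
$L$. The connected two-body density matrix $g^{(2)}$ is given by
\begin{equation}\label{g2}
g^{(2)}(x,x')+n(x)\,\delta(x-x')=\sum_L\int\frac{\dd\omega}{2\pi}\,
[1+2N_L(\omega)]\,{\rm Re}\big[\delta n_L^*(x)\,\delta n_L(x')\big],
\end{equation}
where each mode is integrated over the positive frequencies at which it
exists. The evanescent waves are included. The phase zero mode, whose role
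is discussed in Ref.~\cite{Iso20}, carries no density and does not enter
this symmetrized form.

We assume that $(1+2N_L)\sup_x|Y_L|^2$ is locally integrable on
$\omega>0$, which excludes real poles of the scattering amplitudes. At low
frequency we assume
\begin{equation}\label{occ}
\omega N_U=T_U+O(\omega),\qquad N_{D1}=N_0+O(\omega),\qquad
N_{D2}=N_0+O(\omega).
\end{equation}
The vacuum has $T_U=N_0=0$. Upstream phonons which are thermal at
temperature $T$ in the frame of the fluid have $T_U=(1+M_u)T$. At
$\omega=0$ the channels $d1|{\rm in}$ and $d2|{\rm in}$ describe the same
quasiparticle, of momentum $-k$. The last two conditions therefore hold for
any smooth momentum distribution, in particular a thermal one in the
comoving frame.

We define the integral over $x'$ with a factor $\ep^{-\epsilon|x'|}$, and
let $\epsilon\to0$ at a fixed upper frequency cutoff. The result does not
depend on this cutoff. We show in Appendix \ref{AppD} that, for every $x$,
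\begin{equation}\label{sumrule}
\boxed{\;\int\dd x'\,g^{(2)}(x,x')=-n(x)+
T_U\,\frac{\delta n(x)}{\delta\mu+Z_u\,\delta J}.\;}
\end{equation}
Here $(\delta n,\delta\mu,\delta J)$ is the static perturbation with
$a_\pm=0$, which keeps the flow flat at both ends. It is unique up to a
factor. For finite non zero $Z$ the last term is
\begin{equation}
T_U\,\frac{Z}{Z+Z_u}\,\frac{\partial n(x)}{\partial\mu},
\end{equation}
the derivative being taken along this perturbation.

For $T_U=0$ and $|x|\to\infty$, Eq.~(\ref{sumrule}) is the relation
verified in Ref.~\cite{Lar12} for three flows. At finite temperature it
differs from the equilibrium term $T\,\partial n/\partial\mu$ by the factor
$Z/(Z+Z_u)$, which involves the same resistance as the grayness factor.
Neither $\Thaw$ nor $N_0$ appears. The local and non local contributions of
the Hawking pairs, spontaneous or stimulated from the interior, cancel
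exactly at every point, including the region of the horizon.

\section{Conclusion and discussion}\label{conclu}

We have determined the largest Hawking temperature and the largest
low-frequency flux of a monotone flow with given asymptotic data. The
optimum is approached by staircases and exceeds the value for a step. Over
all Mach numbers, the supremum of $k_{\rm B}\Thaw$ is about
$0.5042\,mc_u^2$, roughly four times the temperature of the waterfall and
delta peak flows at $M_u=1/2$. We have also obtained the sum rule of the
density correlations for a general flow, at any position and at finite
temperature.

The scope of these results is that of one dimensional Bogoliubov theory.
The temperatures are the low-frequency quantities defined by (\ref{defT}),
and we have not bounded the spectrum at finite frequency. Nearly optimal
profiles require potentials with structure below the healing length. They
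also contain a long, nearly sonic plateau, which is expected to narrow the
frequency range where (\ref{defT}) is accurate. We have not studied their
dynamical stability. The upper bounds do not depend on this question,
since they hold for all monotone profiles. In the example above a single
step comes within $4\%$ of the supremum, so most of the available gain is
obtained by sharpening the density drop.

\appendix

\section{Analyticity at low frequency}\label{AppA}

We use the standard method of asymptotic integration \cite{CL}. On each
side we write (\ref{bdg}) as $Y'=[{\sf A}_\alpha(\omega)+{\sf B}(x,\omega)]Y$,
with $\|{\sf B}\|=O(\ep^{-2\gamma|x|})$. We may take
$0<\gamma<\sqrt{c_u^2-v_u^2}$.

The plane waves of the limiting systems are analytic near $\omega=0$. For
the short and evanescent waves this holds because their wave numbers are
simple roots. For a long wave we put $q=\omega\tau$. Then
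$(1-v\tau)^2=c^2\tau^2+\omega^2\tau^4/4$ has the simple roots $1/(v\pm c)$
at $\omega=0$, and the wave is $j=1$, $\eta=\tau/n$,
$\mu_1=(1/\tau-v)/n$, $p=\ii\omega\tau^2/4$.

For $\omega$ in a small complex disk, the four eigenvalues of ${\sf A}_d$
and two eigenvalues of ${\sf A}_u$ have real parts smaller than $\gamma/2$
in modulus. The other two eigenvalues of ${\sf A}_u$ have real parts above
$2\gamma$ (the evanescent wave, with spectral projector $\Pi$) and below
$-2\gamma$ (the wave which diverges upstream). Let $Y_0$ be a combination
of the upstream long and evanescent waves. For $x\le x_0$ we solve
\begin{equation}
Y(x)=Y_0(x)+\int_{-\infty}^x\ep^{{\sf A}_u(x-x')}(1-\Pi){\sf B}Y\,\dd x'
-\int_x^{x_0}\ep^{{\sf A}_u(x-x')}\,\Pi\,{\sf B}Y\,\dd x'.
\end{equation}
If $|Y|\le\ep^{\gamma|x|/2}$, both integrals are $O(\ep^{-3\gamma|x|/2})$,
uniformly in $\omega$ and $x_0$. For $x_0$ large and negative the iteration
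is therefore a contraction in the corresponding weighted norm. Its limit is
analytic in $\omega$ and obeys $Y-Y_0=O(\ep^{-\gamma|x|})$. This gives three
independent solutions; a fourth one diverges exponentially upstream.

Downstream the same argument applies to
$Y=Y_0-\int_x^\infty\ep^{{\sf A}_d(x-x')}{\sf B}Y\dd x'$ and gives four
independent solutions. Propagation over a finite interval is analytic in
$\omega$. All the asymptotic amplitudes of the three upstream solutions
are thus analytic near $\omega=0$.

\section{Staircase profiles}\label{AppB}

Fix $a>h_0$ and put $b=\|\varphi_a\|/\kappa$. Choose levels $t_0=0$ and
$\kappa^2<t_1<\dots<t_N=t_d$. Let $\phi_i$ be the mean of $\varphi_a$ over
$(t_{i-1},t_i)$, and let $w_i=b+\phi_i$. The $\phi_i$ are non negative and
non increasing, and by the Cauchy-Schwarz inequality
\begin{equation}\label{jensen}
\sum_i\phi_i^2\,(t_i-t_{i-1})\le\|\varphi_a\|^2=\kappa^2b^2 .
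\end{equation}

We build a profile which jumps from $t_{i-1}$ to $t_i$ at a point where
$w=w_i$. Upstream we take $w=\ep^{\kappa y}$ and place the first jump where
$w=w_1$. Suppose that $i<N$ jumps have been placed, and continue with the
plateau $t=t_i>\kappa^2$. On it $w$ is a constant plus a sinusoid, and
(\ref{id2}) reads
\begin{equation}
w_y^2=\kappa^2w^2-\sum_{l\le i}(w-w_l)^2(t_l-t_{l-1}).
\end{equation}
During each period $w$ takes every value for which this concave quadratic
is non negative. The value $w_{i+1}$ is among them. This follows from
(\ref{jensen}), since $w_{i+1}\ge b$ and $0\le w_l-w_{i+1}\le\phi_l$. The
next jump can therefore be placed.

The resulting profile has $W=w_i$ on $(t_{i-1},t_i)$. When $t_1\to\kappa^2$
and the other intervals shrink, this function converges to $W_a$ in $L^2$.
Hence ${\cal T}_r[W]\to{\cal T}_r[W_a]$. If $a\le h(\kappa^2)$, it is
enough to take $N=2$.

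Finally, we round off each jump monotonically over a width which tends to
zero. The coefficients of the first order system for $(\chi,n\chi')$ remain
bounded. They converge in $L^1$ and are unchanged outside a fixed interval.
By Gronwall's inequality $A$, $I_n$ and $I_v$ converge. The suprema
(\ref{main}) are thus approached by smooth flows.

\section{The universal constant}\label{AppC}

We use units in which $g=n_u=1$, and write $z=n_s=M_u^{2/3}$. Then
$J^2=z^3$ and $\kappa^2=4(1-z^3)$.

We first reduce the problem to $n_d=0$. Given a monotone flow, we extend
$W$ to $(t_d,4)$ by the constant $\bar w$. The extension is admissible,
because (\ref{moments}) gives
$\kappa^2\bar w^2-\int_0^{t_d}(W-\bar w)^2=A^2>0$. We evaluate
(\ref{func}) for the extension, with $n_d=0$ and with $K$ replaced by
$\tilde K=2J$. One finds $P=\tilde K^2\bar w$, ${\cal N}=\tilde K^2A^2$ and
${\cal D}_1=I_n$. If $\tilde{\cal T}_1$ is the resulting value, then
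\begin{equation}\label{ext}
\Thaw=\frac{K}{2J}\,\tilde{\cal T}_1=\sqrt{1-M_d^{-2}}\;\tilde{\cal T}_1 .
\end{equation}
For $n_d=0$ the function $h$ is still integrable, and the proof of the
upper bound in Sec.~\ref{solution} applies without change. We distinguish
two cases.

{\it Case $z\le0.55$.} At $a=h(\kappa^2)=1/(6z)$, the function $\varphi_a$
equals $b=a-h_0$ on $(0,\kappa^2)$ and vanishes elsewhere. One has
\begin{equation}
\kappa^2b=\frac{2-3z+z^3}{3z},\qquad E_a=2\kappa^2b,\qquad
\int\psi_a=\frac{z^2}{3},\qquad {\cal D}_1[W_a]=b\,(2-z^2).
\end{equation}
The inequality $\lambda_aE_a^2\ge2\tilde K^2{\cal D}_1[W_a]$ is then
equivalent to
\begin{equation}
(1-z^3)(4-6z+z^3)\ge3z^4(2-z^2).
\end{equation}
On $(0,0.55]$ the left-hand side decreases and the right-hand side
increases. At $z=0.55$ the former exceeds $0.72$ and the latter is below
$0.47$, so the inequality holds throughout. Equation (\ref{root}) with
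$r=1$ therefore has a root in $(h_0,h(\kappa^2)]$, and the two-valued
function is optimal. From (\ref{two}),
\begin{equation}\label{fz}
\tilde{\cal T}_1\le\frac{2(1-z^3)^2}{(2-z^2)(2-z^3)}\le C .
\end{equation}

{\it Case $z\ge0.55$.} The Cauchy-Schwarz inequality gives
${\cal N}\le P^2(1-\tilde K^2/4)=P^2(1-z^3)$. Moreover
${\cal D}_1\ge\int\bar hW\ge h_0P$. Hence
\begin{equation}
\tilde{\cal T}_1\le\frac{1-z^3}{8h_0}=\frac{(1-z^3)^2}{2(1-z^2)} .
\end{equation}
This is at most $1/2$ if $2z-z^4\ge1$. The function $2z-z^4$ is concave and
satisfies this condition at $z=0.55$ and at $z=1$, hence in between. Thus
$\tilde{\cal T}_1\le1/2<C$.

Together with (\ref{ext}), the two cases prove (\ref{universal}). The
constant is optimal because, for every $n_d>0$, the value (\ref{two}) is
approached by smooth monotone flows, and for $n_d\to0$ it tends to the
middle term of (\ref{fz}).

\section{Proof of the sum rule}\label{AppD}

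For a bounded solution with $\omega>0$, the equation
$j'=\ii\omega\,\delta n$ gives
\begin{equation}\label{Me}
{\cal M}_\epsilon(\omega)\equiv\int\ep^{-\epsilon|x'|}\delta n(x')\,\dd x'
=\frac{\epsilon}{\ii\omega}\int{\rm sgn}(x')\,\ep^{-\epsilon|x'|}j(x')\,\dd x'.
\end{equation}
This is bounded by $2\sup|j|/\omega$. It tends to zero with $\epsilon$,
because $j$ is asymptotically a sum of waves with $q\ne0$. By dominated
convergence, only an arbitrarily small interval $0<\omega<\omega_0$
contributes to the integral of (\ref{g2}).

On this interval we consider a solution with fixed $(a_u,a_+,a_-)$, which
is analytic in $\omega$ by Sec.~\ref{secT}. We label its four long waves by
$\ell$ and denote their amplitudes by $j_\ell$. We put $\sigma_\ell=-1$
upstream, $\sigma_\ell=+1$ downstream, and
$\tau_\ell=\sigma_\ell q_\ell/\omega$. Then $\tau_\ell$ is negative for the
ingoing wave and positive for the three outgoing ones.

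Because $j'=\ii\omega\,\delta n$, the short waves and the exponentially
decaying remainders enter $j$ with a factor $\omega$. Their contribution to
(\ref{Me}) is therefore $O(\epsilon)$, uniformly in $\omega$. It follows
that
\begin{equation}\label{Me2}
{\cal M}_\epsilon=\sum_\ell\sigma_\ell j_\ell
\left[\frac{1}{\ii\omega}+\frac{\tau_\ell}{\epsilon-\ii\omega\tau_\ell}\right]
+O(\epsilon).
\end{equation}
At $\omega=0$ the current is uniform, so that
\begin{equation}\label{cons}
\sum_\ell\sigma_\ell\,j_\ell(0)=0.
\end{equation}

Let ${\cal M}^0_\epsilon=\sum_\ell\sigma_\ell j_\ell\tau_\ell/
(\epsilon-\ii\omega\tau_\ell)$, with $j_\ell$ and $\tau_\ell$ now taken at
$\omega=0$. Uniformly in $\epsilon$ one has
${\cal M}^0_\epsilon=O(1/\omega)$, and by (\ref{Me2}) and (\ref{cons})
${\cal M}_\epsilon-{\cal M}^0_\epsilon=O(1)$. Both quantities tend to zero
with $\epsilon$ at fixed $\omega>0$. Dominated convergence thus allows us to
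replace ${\cal M}_\epsilon$ by ${\cal M}^0_\epsilon$. It also allows us to
replace any prefactor $f(0)+O(\omega)$ by $f(0)$. The remaining integral is
\begin{equation}\label{lim}
\int_0^{\omega_0}{\cal M}^0_\epsilon\,\dd\omega
=\ii\sum_\ell\sigma_\ell j_\ell
\ln\Big(1-\frac{\ii\omega_0\tau_\ell}{\epsilon}\Big)
\;\xrightarrow[\epsilon\to0]{}\;\pi a_u+\ii\Lambda,\qquad
\Lambda=\sum_\ell\sigma_\ell j_\ell\ln|\tau_\ell| .
\end{equation}
Here (\ref{cons}) has removed the term in $\ln(\omega_0/\epsilon)$ and has
given $\sum_\ell\sigma_\ell j_\ell\,{\rm sgn}\,\tau_\ell=2a_u$.

The modes $D1$ and $D2$ have $a_u=0$. By (\ref{short}) their normalization
is $|a_\mp|^2=2/K+O(\omega)$, and at $\omega=0$ they are complex conjugates
of each other. By (\ref{occ}) they carry the same weight there. Their total
contribution is proportional to
${\rm Re}[\ii\Lambda\,\delta n^*(x)+\ii\Lambda^*\delta n(x)]=0$.

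For the mode $U$ we use the solution with $a_u=1$, which is real at
$\omega=0$. By (\ref{long}) and (\ref{occ}), its weight in (\ref{g2}) is
$(1+2N_U)\,\omega/[2Z_u+O(\omega)]=T_U/Z_u+O(\omega)$. By (\ref{lim}) its
contribution is $T_U\,\delta n(x)/(2Z_u)$. Since
$\delta\mu+Z_u\delta J=2Z_ua_u$ for a static solution, this is the last
term of (\ref{sumrule}).

\begin{thebibliography}{99}
\bibitem{Unruh} W. G. Unruh, Phys. Rev. Lett. {\bf 46}, 1351 (1981).
\bibitem{Garay} L. J. Garay, J. R. Anglin, J. I. Cirac, and P. Zoller,
Phys. Rev. Lett. {\bf 85}, 4643 (2000).
\bibitem{correlations} R. Balbinot, A. Fabbri, S. Fagnocchi, A. Recati, and
I. Carusotto, Phys. Rev. A {\bf 78}, 021603 (2008); I. Carusotto,
S. Fagnocchi, A. Recati, R. Balbinot, and A. Fabbri, New J. Phys. {\bf 10},
103001 (2008).
\bibitem{Steinhauer} J. Steinhauer, Nature Phys. {\bf 12}, 959 (2016);
J. R. M. de Nova, K. Golubkov, V. I. Kolobov, and J. Steinhauer, Nature
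{\bf 569}, 688 (2019).
\bibitem{Rec09} A. Recati, N. Pavloff, and I. Carusotto, Phys. Rev. A
{\bf 80}, 043603 (2009).
\bibitem{Mac09} J. Macher and R. Parentani, Phys. Rev. A {\bf 80}, 043601
(2009).
\bibitem{Lar12} P.-\'E. Larr\'e, A. Recati, I. Carusotto, and N. Pavloff,
Phys. Rev. A {\bf 85}, 013621 (2012), arXiv:1110.4464.
\bibitem{Fin12} S. Finazzi and R. Parentani, Phys. Rev. D {\bf 85}, 124027
(2012), arXiv:1202.6015.
\bibitem{Rob12} S. J. Robertson, J. Phys. B {\bf 45}, 163001 (2012),
arXiv:1508.02569.
\bibitem{Cou18} A. Coutant and S. Weinfurtner, Phys. Rev. D {\bf 97},
025006 (2018), arXiv:1707.09664.
\bibitem{And15} P. R. Anderson, A. Fabbri, and R. Balbinot, Phys. Rev. D
{\bf 91}, 064061 (2015).
\bibitem{Wus07} S. W\"uster and C. M. Savage, Phys. Rev. A {\bf 76}, 013608
(2007), arXiv:cond-mat/0702045.
\bibitem{Bal25} R. Balbinot and A. Fabbri, {\it Some considerations on BEC
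analogue black holes}, arXiv:2512.01613, Sec.~IV.
\bibitem{Iso20} M. Isoard and N. Pavloff, Phys. Rev. Lett. {\bf 124},
060401 (2020).
\bibitem{CL} E. A. Coddington and N. Levinson, {\it Theory of Ordinary
Differential Equations} (McGraw-Hill, New York, 1955), Chap.~3.
\end{thebibliography}

\end{document}
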